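\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Small Violations of Algorithmic Randomness as Small Perturbations:
Sharp Rates and the Bernoulli Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a structural explanation of the stability of probability laws. Let
$\sigma$ be computable, nondecreasing and unbounded. A binary sequence whose
randomness deficiency is at most $\sigma(n)$ differs from one fixed
Martin-L\"of random sequence in at most
$(1+o(1))\sqrt{\frac{\ln 2}{2}n\sigma(n)}$ of its first $n$ places. The
constant is optimal for every such $\sigma(n)=o(n)$.

For ergodic sources the dividing line is Ornstein's Bernoulli property. A
computable ergodic measure is Bernoulli if and only if every sequence with the
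correct block frequencies and the correct complexity rate agrees with a random
sequence outside a set of density zero. For a Bernoulli measure with computable
entropy, all laws of random sequences that ignore changes of density zero have
a common degree of stability. For a weakly mixing non-Bernoulli measure with
computable entropy, one of these laws fails on a sequence of deficiency $o(n)$
that obeys both the ergodic theorem and the Shannon--McMillan--Breiman theorem.
\end{abstract}

\section{Introduction}

In this paper we describe the infinite binary sequences that violate
algorithmic randomness only slightly. We use the description to find
probability laws that survive such violations.

Standard notions are collected in Appendix~\ref{app}. For a computable measure
$P$, the deficiency of randomness of $\omega^n=\omega_1\dots\omega_n$ is
$$
d_P(\omega^n)=-\log P(\omega^n)-Km(\omega^n),
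$$
where $Km$ is monotone complexity.\footnote{We write $\log$ for the binary
logarithm and $\ln$ for the natural one.} A sequence is Martin-L\"of random if
and only if its deficiency is bounded. By a {\it degree} we mean an unbounded
nondecreasing computable function $\sigma:\mathbb N\to\mathbb N$. Following
V'yugin~\cite{Vyu11}, we call a law {\it stable with degree} $\sigma$ if it
holds whenever $d_P(\omega^n)\le\sigma(n)+O(1)$.

For the uniform measure, Schnorr~\cite{Sch71} found that the strong law of
large numbers is stable with every degree $o(n)$. Vovk~\cite{Vov87} obtained
the degrees $o(\log\log n)$ for the law of the iterated logarithm.
V'yugin~\cite{Vyu11} gave a sufficient condition for stability. He also showed
that no single degree serves all computable ergodic systems in Birkhoff's
theorem, in the Shannon--McMillan--Breiman theorem, or in universal
compression. Later he proved that Birkhoff's theorem is stable for each fixed
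computable ergodic system~\cite{Vyu14}. These results handle one law at a time,
through its own probability estimates.

We ask instead whether a slightly nonrandom sequence is a random sequence with
a few symbols changed. When it is, all laws that ignore those changes are
stable together. The closest earlier result is due to Greenberg, Miller, Shen
and Westrick~\cite{GMSW}. For the uniform measure, they proved that a sequence
of deficiency $o(n)$ differs from a random one on a set of density zero, and
they found the optimal bound when the deficiency is linear. Finite analogues
are in Buhrman et al.~\cite{BFNV}.

In Theorem~\ref{th-1} we find the exact size of the perturbation for every
sublinear degree, however slowly it grows. The degrees of Schnorr and Vovk are
two instances of this bound.

In Section~\ref{erg} we turn to ergodic sources. Theorem~\ref{th-2} determines
the sources for which correct frequencies and a correct complexity rate force a
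sequence to be a perturbation of a random one. They are exactly the sources
isomorphic to independent processes. This characterizes Ornstein's class by a
property of individual sequences. Theorem~\ref{th-3} gives the corresponding
stability and instability results.

\section{Stability of laws for the uniform measure}\label{unif}

Let $L$ be the uniform measure on $\Omega=\{0,1\}^\infty$. We write $l(u)$ for
the length of a word $u$, and $D(u,v)$ for the number of places where two words
of equal length differ. Put $D_n(\omega,x)=D(\omega^n,x^n)$.

\begin{theorem}\label{th-1}
Let $\sigma$ be a degree. If $Km(\omega^n)\ge n-\sigma(n)-O(1)$, then there is
an $L$-random sequence $x$ such that
\begin{equation}\label{main-1}
\limsup_{n\to\infty}\frac{D_n(\omega,x)}{\sqrt{n\sigma(n)}}
\le\sqrt{\frac{\ln 2}{2}}.
\end{equation}
For each degree $\sigma(n)=o(n)$ this assertion is false with any smaller
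constant.
\end{theorem}

Put $s(n)=\sigma(n)+2\log(\sigma(n)+1)$ and $\kappa(u)=2^{s(l(u))-l(u)}$. The
numbers $\kappa(u)$ are rational. Call a probability measure $Q$, computable or
not, {\it admissible} if $Q(u)\le2\kappa(u)$ for all words $u$. The first lemma
passes from admissible measures to individual sequences. It is a form of
Reimann's effective Frostman lemma~\cite{Rei08}, and we give a direct proof.

\begin{lemma}\label{flow}
Let $V_1,V_2,\dots$ be uniformly effectively open sets with $Q(V_k)\le4^{-k}$
for all admissible $Q$. If $Km(\omega^n)\ge n-\sigma(n)-O(1)$, then
$\omega\notin V_k$ for all large $k$.
\end{lemma}
{\it Proof}. Call a word a {\it node} if its length $n$ satisfies
$\sigma(n+1)>\sigma(n)$. Enumerate $V_k$ as a disjoint union of cylinders given
by nodes $v_1,v_2,\dots$. When $v_i$ appears, give it the weight
$$
w_i=\min_{u}\Bigl(\kappa(u)-\sum_{j<i,\ u\subseteq v_j}w_j\Bigr)\ge0,
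$$
where $u$ ranges over the nodes that are prefixes of $v_i$. Mark a node at
which the minimum is attained. The sets $M_k$ of marked nodes are uniformly
enumerable, and every sequence in $V_k$ has a prefix in $M_k$.

Spread each weight $w_i$ uniformly over the cylinder of $v_i$, and let $\mu$ be
the resulting measure. Then $\mu(u)\le\kappa(u)$ for every node $u$, with
equality on $M_k$. For prefixes of the $v_i$ this is the construction. For their
extensions it holds because $s$ is nondecreasing, and other nodes have measure
zero. The inequality extends to any word $u$ by summing over the shortest nodes
that extend $u$, since $s$ has the same value at their length as at $l(u)$.

Let $z=\mu(\Omega)$. The measure $\mu/\max(z,1)+(1-\min(z,1))L$ is admissible
and gives $V_k$ mass at least $\min(z,1)$. Hence $z\le4^{-k}$. Different lengths
of nodes have different values of $\sigma$, so
$$
\sum_{u\in M_k}2^{\sigma(l(u))-l(u)}
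=\sum_{u\in M_k}\frac{\mu(u)}{(\sigma(l(u))+1)^2}\le2\cdot4^{-k}.
$$
Multiply by $2^k$ and sum over $k$. The coding inequality (\ref{code}) gives
$Km(u)\le l(u)-\sigma(l(u))-k+O(1)$ for $u\in M_k$. For large $k$ no such word
is a prefix of $\omega$. $\triangle$

\medskip
The second lemma is a version of Marton's coupling~\cite{Mar86} that controls
all times simultaneously. Powers of a likelihood ratio are used in the same way
by Vovk~\cite{Vov87a}. For $0<\eta<1$ and integers $r\ge2$, put
$a(n)=(s(n)+1)\ln2$, $\tau_r=\ln(r^2/\eta)$ and
$$
G_\eta(n,r)=r(e^{1/r}-1)\sqrt{\frac{n(a(n)+r\tau_r)}{2(1-1/r)}}+r\tau_r .
$$

\begin{lemma}\label{couple}
Let $Q$ be admissible. There is a random pair $(\omega,x)$ with marginals $Q$
and $L$ such that, with probability at least $1-2\eta$, we have
$D_n(\omega,x)\le G_\eta(n,r)$ for all $n$ and all $r\ge2$.
\end{lemma}
{\it Proof}. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. Put
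$q_i=Q(\omega^{i-1}1)/Q(\omega^{i-1})$. Set $\omega_i=1$ exactly when
$U_i<q_i$, and $x_i=1$ exactly when $U_i<1/2$. Given the past,
$\omega_i\ne x_i$ has probability $b_i=|q_i-1/2|$. The variable
$Z_n=2^nQ(\omega^n)$ satisfies $0<Z_n\le e^{a(n)}$ almost surely.

Let $\theta=1/r$. The conditional expectation of $(Z_i/Z_{i-1})^{-\theta}$ is
$$
\tfrac12\bigl((1+2b_i)^{1-\theta}+(1-2b_i)^{1-\theta}\bigr)
\le1-2\theta(1-\theta)b_i^2,
$$
because $\binom{1-\theta}{2j}<0$ for all $j\ge1$. Therefore
$$
Z_n^{-\theta}\exp\Bigl(2\theta(1-\theta)\sum_{i\le n}b_i^2\Bigr)
\quad\text{and}\quad
\exp\Bigl(\theta D_n(\omega,x)-(e^\theta-1)\sum_{i\le n}b_i\Bigr)
$$
are nonnegative supermartingales starting at $1$. Each of them ever reaches
$e^{\tau_r}$ with probability at most $\eta/r^2$. So, with probability at least
$1-2\eta$, for all $n$ and $r$,
$$
\sum_{i\le n}b_i^2\le\frac{a(n)+r\tau_r}{2(1-1/r)},\qquad
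D_n(\omega,x)\le r(e^{1/r}-1)\sum_{i\le n}b_i+r\tau_r .
$$
The Cauchy--Schwarz inequality finishes the proof. $\triangle$

\medskip\noindent
{\it Proof of Theorem~\ref{th-1}}. For $k\ge1$ take $\eta=4^{-k-1}$. The set
$R_{2k+2}$ of sequences with deficiency at most $2k+2$ is effectively closed and
has measure at least $1-\eta$. Let $V_k$ consist of all $\omega$ for which no
$x\in R_{2k+2}$ satisfies all the inequalities of Lemma~\ref{couple}. Its
complement is a projection of an effectively closed subset of
$\Omega\times\Omega$. So the sets $V_k$ are uniformly effectively open. By
Lemma~\ref{couple}, $Q(V_k)\le3\eta\le4^{-k}$ for every admissible $Q$.

By Lemma~\ref{flow}, the given $\omega$ lies outside some $V_k$. Thus one
random $x$ satisfies $D_n(\omega,x)\le G_\eta(n,r)$ for all $n$ and $r$. Since
$a(n)\sim\sigma(n)\ln2$, we obtain (\ref{main-1}) by letting $n\to\infty$ and
then $r\to\infty$.

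Now let $\sigma(n)=o(n)$ and fix a rational $0<\beta<1$. Put $n_0=1$. Compute
$m_t>n_{t-1}$ with $\sigma(m_t)\ge tn_{t-1}$. Then compute $n_t>tm_t$ such that
$\sigma(n_t)/n_t\le\sigma(n)/n$ for $m_t\le n\le n_t$; it exists because
$\sigma(n)/n\to0$. Put
$$
b_t=\min\Bigl\{\frac14,\ \beta\sqrt{\frac{\sigma(n_t)\ln2}{2n_t}}\Bigr\}.
$$
Let $Q$ be the computable product measure in which $\omega_i=1$ has probability
$1/2+b_t$ for $m_t<i\le n_t$, and probability $1/2$ for all other $i$.

The variable $\Lambda_n=\log(2^nQ(\omega^n))$ is a sum of independent terms.
Those with $m_t<i\le n_t$ have mean $(2/\ln2+o(1))b_t^2$ and variance
$O(b_t^2)$, and the others vanish. For $m_t<n\le n_t$,
$$
E\Lambda_n\le n_{t-1}+(\beta^2+o(1))\,n\,\sigma(n_t)/n_t
\le(\beta^2+o(1))\sigma(n).
$$
The last bound persists up to $m_{t+1}$. Also $E\Lambda_n\to\infty$, and
Kolmogorov's strong law gives $\Lambda_n\sim E\Lambda_n$ almost surely. Almost
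every $\omega$ is $Q$-random, and so satisfies
$Km(\omega^n)\ge n-\Lambda_n-O(1)\ge n-\sigma(n)-O(1)$.

Under either $Q$ or $L$, the number of ones in the first $n_t$ places deviates
from its mean by more than $\sqrt{n_t\ln t}$ with probability at most $2/t^2$,
by Hoeffding's inequality. These events form a Solovay test. Hence, for
$Q$-random $\omega$, for every $L$-random $x$ and for all large $t$,
$$
D_{n_t}(\omega,x)\ge b_t(n_t-m_t)-2\sqrt{n_t\ln t}
=(\beta-o(1))\sqrt{\tfrac{\ln2}{2}\,n_t\sigma(n_t)},
$$
where we used $\sigma(n_t)\ge t$. Since $\beta<1$ is arbitrary, the constant is
optimal. $\triangle$

\medskip
Suppose that a law holds for all $L$-random sequences and is preserved by
changes with $D_n=o(\varphi(n))$. By Theorem~\ref{th-1} it is stable with every
degree $\sigma(n)=o(\varphi(n)^2/n)$. For the strong law of large numbers
$\varphi(n)=n$, which gives Schnorr's degrees. For the law of the iterated
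logarithm $\varphi(n)=\sqrt{n\log\log n}$, which gives Vovk's degrees for both
the upper and the lower inequality.

\section{Stable and non-stable ergodic sources}\label{erg}

From now on $P$ is a stationary ergodic measure on $\Omega$ with entropy $H$.
Only notational changes are needed for other finite alphabets. We call $P$
{\it Bernoulli} if its two-sided extension is isomorphic to an independent
identically distributed process. This class contains all mixing Markov chains
and all stationary codings of such independent processes. Random walk in random
scenery lies outside it, although its tail field is trivial
(Kalikow~\cite{Kal82}).

Two sequences are {\it coarsely equal} if $D_n(\omega,x)=o(n)$. For computable
$P$, a {\it coarse law} is a property that holds for all $P$-random sequences
and respects coarse equality. A sequence is {\it nearly random} if it is
coarsely equal to a $P$-random sequence. Equivalently, it obeys every coarse
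law.

There are two basic coarse laws. The first is the ergodic theorem: $\omega$ is
{\it generic}, that is, each word $u$ occurs in $\omega$ with limiting frequency
$P(u)$. The second is the complexity form of the Shannon--McMillan--Breiman
theorem:
\begin{equation}\label{rate}
\lim_{n\to\infty}Km(\omega^n)/n=H .
\end{equation}
The next theorem says exactly when these two laws imply all the others.

\begin{theorem}\label{th-2}
A computable ergodic measure $P$ is Bernoulli if and only if every generic
sequence satisfying (\ref{rate}) is nearly random.
\end{theorem}
The random sequence is constructed in Section~\ref{constr}, and the theorem is
proved in Section~\ref{pf-2}. Neither the entropy nor the isomorphism with an
independent process is assumed to be computable.

So for a Bernoulli measure, any degree of stability common to the two basic laws
is a degree of stability of all coarse laws. Part (i) below provides such a
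degree. Part (ii) shows that outside the Bernoulli class the implication fails
even for small violations of randomness.

\begin{theorem}\label{th-3}
Let $P$ be a computable ergodic measure with computable entropy.
\begin{itemize}
\item[(i)] If $P$ is Bernoulli, there is a degree $\sigma$ such that every
$\omega$ with $d_P(\omega^n)\le\sigma(n)+O(1)$ is nearly random.
\item[(ii)] If $P$ is weakly mixing and not Bernoulli, there is a generic
sequence $\omega$ that is not nearly random, although
$$
d_P(\omega^n)=o(n),\qquad\lim_{n\to\infty}\frac{-\log P(\omega^n)}{n}=H .
$$
\end{itemize}
\end{theorem}
Section~\ref{pf-3} contains the proof. The degree in (i) depends on $P$, so
there is no conflict with~\cite{Vyu11}. Weak mixing cannot simply be omitted
from (ii), as the measure on the two sequences $0101\dots$ and $1010\dots$
shows.

For many sources the degree is as large as for the law of large numbers.

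\begin{corollary}\label{cor-1}
Let $P$ be computable and a finitary coding of a finite-valued independent
identically distributed process, for example a mixing Markov chain. Then every
$\omega$ with $d_P(\omega^n)=o(n)$ is nearly random.
\end{corollary}

Theorem~\ref{th-2} also has a form that does not mention algorithms. Hausdorff
dimension is taken in the metric where a cylinder of length $n$ has diameter
$2^{-n}$.

\begin{corollary}\label{cor-2}
An ergodic measure $P$ with $H>0$, computable or not, is Bernoulli if and only
if the following holds. For each Borel set $E$ with $P(E)>0$, the generic
sequences coarsely equal to no member of $E$ form a countable union of sets of
Hausdorff dimension less than $H$.
\end{corollary}
Both corollaries are proved in Section~\ref{pf-2}.

We leave open which non-Bernoulli measures satisfy the conclusion of
Theorem~\ref{th-3}(i) for a sufficiently slow degree.

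\section{Construction}\label{constr}

Put $n_i=1+2+\dots+i$ and $n_0=0$. Cut each sequence $y$ into consecutive blocks
$y[1],y[2],\dots$, where $y[i]$ has length $i$. Fix a sequence $\omega$ and a
nonempty effectively closed set $R$ of $P$-random sequences.

As in~\cite{GMSW}, we keep a compact set of candidates and do not commit to an
initial fragment. The analysis in that paper rests on Harper's inequality and on
a lower bound for the number of continuations of every candidate. For a general
source neither is available. We replace the first by Lemma~\ref{two}. In place
of the second, we show that a frequent shortage of continuations would compress
the random sequence itself.

{\it Construction}. Put $S_0=R$. For $i\ge1$ define
\begin{align*}
a_i&=\min\{D(z[i],\omega[i]):z\in S_{i-1}\},\\
S_i&=\{z\in S_{i-1}:D(z[i],\omega[i])\le a_i\}.
\end{align*}
These sets are nonempty, compact and nested. Choose $x\in\bigcap_iS_i$. Then
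$x\in R$ and $D(x[i],\omega[i])=a_i$ for all $i$.

{\it Properties of the construction}. Consider the sets of words
$$
E_i=\{z[i]:z\in S_{i-1}\},\qquad
E_i'=\{z[i]:z\in R,\ z^{n_{i-1}}=x^{n_{i-1}}\}.
$$
\begin{itemize}
\item[(a)] The distance from $\omega[i]$ to $E_i$ is $a_i$, and
$x[i]\in E_i'\subseteq E_i$.
\item[(b)] The complement of $E_i$ in $\{0,1\}^i$ can be enumerated from
$\omega^{n_{i-1}}$ and $a_1,\dots,a_{i-1}$.
\item[(c)] The complement of $E_i'$ in $\{0,1\}^i$ can be enumerated from
$x^{n_{i-1}}$ alone.
\end{itemize}
The inclusion in (a) holds because the conditions that select $S_{i-1}$ from $R$
concern only the first $n_{i-1}$ places. Properties (b) and (c) hold because, by
compactness, the emptiness of an effectively closed set is eventually detected.

\section{Proof of Theorem~\ref{th-2}}\label{pf-2}

Let $P$ be Bernoulli, and let $\omega$ be generic and satisfy (\ref{rate}). We
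show that $\omega$ is coarsely equal to the sequence $x$ of
Section~\ref{constr}. Being random, $x$ is also generic and satisfies
(\ref{rate}). Call a set $J$ of indices {\it negligible} if
$\sum_{i\in J,\,i\le r}i=o(n_r)$.

Fix a rational $\epsilon>0$, and take $k$ and $\delta$ from Lemma~\ref{two}.
Choose a rational $h$ with $H-\delta<h<H$. Let $e_k(u)$ be the error in the
$k$-block frequencies of $u$, as in Appendix~\ref{app-1}. Choose a decidable set
of words $\Theta$ with
$$
\{u:e_k(u)<\delta/2\}\subseteq\Theta\subseteq\{u:e_k(u)<\delta\}.
$$
Divide the indices $i$ with $a_i>2\epsilon i$ into three classes:
\begin{itemize}
\item $J_1$: one of the words $\omega[i]$, $x[i]$ is outside $\Theta$;
\item $J_2$: both words are in $\Theta$, and $|E_i\cap\Theta|<2^{hi}$;
\item $J_3$: both words are in $\Theta$, and $|E_i\cap\Theta|\ge2^{hi}$.
\end{itemize}
The class $J_1$ is negligible by Lemma~\ref{blocks}.

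Let $i\in J_2$. Given $x^{n_{i-1}}$, use (c) to discard words of length $i$ from
$\Theta$ until fewer than $2^{hi}$ remain. By (a) this happens, and $x[i]$
remains. So $x[i]$ is specified by an index of $hi+O(\log i)$ bits. We describe
$x^{n_r}$ by giving $r$, the set $J_2\cap[1,r]$, and then the blocks in order.
We use these indices in $J_2$ and shortest prefix-free descriptions elsewhere.
Lemma~\ref{blocks} gives
\begin{equation}\label{save}
KP(x^{n_r})\le Hn_r-(H-h)\sum_{i\in J_2,\ i\le r}i+o(n_r).
\end{equation}
Since $x$ satisfies (\ref{rate}), the class $J_2$ is negligible.

Let $i\in J_3$ be large. Let $F_i$ be the set of words of length $i$ in $\Theta$
at distance more than $2\epsilon i$ from $E_i$. It contains $\omega[i]$, and
$|F_i|<2^{hi}$ by Lemma~\ref{two}. By (b), it can be enumerated from
$\omega^{n_{i-1}}$ and $a_1,\dots,a_{i-1}$. The whole list $a_1,\dots,a_r$ costs
$O(r\log r)=o(n_r)$ bits. Hence (\ref{save}) holds with $\omega$ and $J_3$ in
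place of $x$ and $J_2$. So $J_3$ is negligible too.

Thus $D_{n_r}(\omega,x)\le2\epsilon n_r+o(n_r)$. The sequence $x$ does not depend
on $\epsilon$, and $n_{r+1}/n_r\to1$. Therefore $D_n(\omega,x)=o(n)$.

\medskip
Conversely, let $P$ not be Bernoulli. Then condition (FD) of
Appendix~\ref{app-2} fails. So there are $\epsilon>0$ and ergodic measures $Q^t$
such that $Q^t(u)\to P(u)$ for every word $u$, $H(Q^t)\to H$, and
$\bar d(Q^t,P)>2\epsilon$. By (\ref{dual}) there are Lipschitz functions
$f_t:\{0,1\}^{\ell_t}\to[0,1]$ with $\int f_t\,dQ^t>\int f_t\,dP+2\epsilon$.

Apply the classical Birkhoff and Shannon--McMillan--Breiman theorems to $Q^t$.
We obtain $m_t$ and a set $Y_t$ with $Q^t(Y_t)\ge1/2$ such that, for $y\in Y_t$
and $m\ge m_t$:
\begin{itemize}
\item each word $u$ of length at most $t$ has frequency within $1/t$ of $Q^t(u)$
in $y^m$;
\item $Q^t(y^m)\le2^{-(H(Q^t)-1/t)m}$;
\item the ergodic average $A_mf_t(y)$ exceeds $\int f_t\,dP+2\epsilon$.
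\end{itemize}
Put $N_0=0$. By Proposition~\ref{tests} we can choose
$N_t\ge t(N_{t-1}+m_t+m_{t+1}+\ell_t)$ so large that
\begin{equation}\label{low}
A_{N_t}f_t(x)<\int f_t\,dP+\epsilon\quad\text{for all }x\in R_t .
\end{equation}
Draw $y_t$ from $Q^t(\cdot\mid Y_t)$, independently for different $t$. Let $u_t$
be its prefix of length $N_t-N_{t-1}$, and let $Q$ be the distribution of
$\omega=u_1u_2\dots$.

For $N_t\le n<N_{t+1}$, the word $\omega^n$ consists of an initial piece of
length $N_{t-1}=o(n)$, the word $u_t$, and a prefix of $u_{t+1}$. This prefix
has length either $o(n)$ or at least $m_{t+1}$. It follows that every $\omega$
in the support of $Q$ is generic for $P$ and that, uniformly on the support,
\begin{equation}\label{mass}
Q(\omega^n)\le2^{-Hn+o(n)} .
\end{equation}
For $\eta>0$, fewer than $2^{(H-\eta)n}$ words have $KP(u)<(H-\eta)n$. By
(\ref{mass}) and the Borel--Cantelli lemma, $\liminf KP(\omega^n)/n\ge H$ almost
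surely. With (\ref{markov}), this gives (\ref{rate}) almost surely.

Finally, $A_{N_t}f_t(\omega)\ge\int f_t\,dP+2\epsilon-o(1)$ on the support of
$Q$. Each random $x$ lies in $R_t$ for all large $t$. Since
$$
|A_{N_t}f_t(\omega)-A_{N_t}f_t(x)|\le D_{N_t+\ell_t}(\omega,x)/N_t,
$$
inequality (\ref{low}) gives $\limsup D_n(\omega,x)/n\ge\epsilon$. So no
sequence in the support of $Q$ is nearly random. $\triangle$

\medskip\noindent
{\it Proof of Corollary~\ref{cor-1}}. Marton and Shields~\cite{MS94} proved that
such a measure is Bernoulli and has exponential rates for frequencies and for
entropy. In particular, fix $k$ and rationals $\delta>0$ and $h<H$. For some
rational $c>0$ and all large $n$, the words $u$ of length $n$ with
$e_k(u)>\delta$ or $P(u)>2^{-hn}$ have total measure at most $2^{-cn}$. These
words are enumerable, so (\ref{code}) gives them deficiency at least
$cn/2-O(1)$. Only finitely many of them can be prefixes of $\omega$. Hence
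$\omega$ is generic and $\liminf Km(\omega^n)/n\ge H$. Now use (\ref{markov})
and Theorem~\ref{th-2}. $\triangle$

\medskip\noindent
{\it Proof of Corollary~\ref{cor-2}}. The proof of Theorem~\ref{th-2}
relativizes to any oracle. Let $P$ be Bernoulli, and let $C\subseteq E$ be
compact with $P(C)>0$. Take an oracle that makes $P$ computable and $C$
effectively closed. Use $R=C\cap R_c$ in the construction, with $c$ so large
that $R$ is nonempty. A generic sequence coarsely equal to no member of $E$ must
then satisfy $\liminf KP(\omega^n)/n<h$, relative to the oracle, for some
rational $h<H$. Counting descriptions shows that the set of sequences with this
property has Hausdorff dimension at most $h$.

If $P$ is not Bernoulli, let $E$ be the set of sequences random relative to an
oracle that computes $P$. The measure $Q$ constructed above is carried by the
exceptional set. By (\ref{mass}) it vanishes on every set of dimension less than
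$H$. $\triangle$

\section{Proof of Theorem~\ref{th-3}}\label{pf-3}

For a word $u$ of length $m$ put
$$
\rho_t(u)=\max\bigl\{e_1(u),\dots,e_t(u),\ |H+m^{-1}\log P(u)|\bigr\}.
$$
Since $P$ and $H$ are computable, we can fix sets of {\it $t$-regular} words,
decidable uniformly in $t$, that contain every $u$ with $\rho_t(u)\le1/(2t)$ and
no $u$ with $\rho_t(u)\ge1/t$.

{\it Part (i)}. Take the function $m(t,\eta)$ of Lemma~\ref{eff}. Choose an
increasing computable sequence $m_t\ge\max\{t^2,m(t,8^{-t})\}$. Put
$\sigma(n)=t$ for $m_t<n\le m_{t+1}$, and $\sigma(n)=0$ for $n\le m_1$. Let
$W_t$ consist of the words of length $m_{t+1}$ with a prefix of length at least
$m_t$ that is not $t$-regular. By Proposition~\ref{tests}, these words have
deficiency at least $2t-O(1)$.

If $d_P(\omega^n)\le\sigma(n)+O(1)$, then $\omega^{m_{t+1}}\notin W_t$ for large
$t$. So $\omega$ is generic and $-\log P(\omega^n)=Hn+o(n)$. As
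$\sigma(n)=o(n)$, it satisfies (\ref{rate}), and Theorem~\ref{th-2} applies.

{\it Part (ii)}. The concatenations of Section~\ref{pf-2} may have probability
zero, so we need another construction. We condition $P$ on a string of labels
that carries little information, and we find this string by an algorithm.

Take $\alpha$ from Lemma~\ref{labels}. Call a word $u$ {\it $t$-good} if it is
$t$-regular and $KP(u)\ge(H-1/t)l(u)$. We define numbers
$m_1\le N_1<m_2\le N_2<\dots$ and sets $Y_t$ of positive measure.

{\it Induction hypotheses.} For every $y\in Y_t$:
\begin{itemize}
\item[(1)] $y^m$ is $t$-good for all $m\ge m_t$;
\item[(2)] if $t>1$, then $y^{m_t}$ is a prefix of a member of $Y_{t-1}$;
\item[(3)] if $t>1$, then $D_{N_t}(y,x)\ge\alpha N_t/2$ for all $x\in R_t$.
\end{itemize}
All long prefixes of a random sequence are $1$-good. So $Y_1$ exists for large
$m_1=N_1$.

Let $Y_{t-1}$ be given. Fix a rational $0<\theta\le P(Y_{t-1})$ and put
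$\delta=1/(6t)$. Take $n$, $\pi$ and the functions $f_j$ from
Lemma~\ref{labels}. Cut a sequence $y$ into blocks $y_{(1)},y_{(2)},\dots$ of
length $n$, and put $\Gamma_r(y)=(\pi(y_{(1)}),\dots,\pi(y_{(r)}))$. For a string
$\gamma$ of $r$ labels put
$$
F_\gamma(y)=\frac1r\sum_{i=1}^rf_{\gamma_i}(y_{(i)}).
$$
Then $|F_\gamma(y)-F_\gamma(x)|\le D_{rn}(y,x)/(rn)$.

We first show that conditioning on $\Gamma_r$ costs little at every scale. Let
$m\ge n$. Split $\Gamma_r$ into the labels $\Gamma'$ of the blocks that meet
$[1,m]$ and the remaining labels $\Gamma''$. Then $\Gamma'$ takes at most
$2^{2\delta m}$ values, and $\Gamma''$ depends only on $y_{m+1},y_{m+2},\dots$.
Apply (\ref{like}) twice and use (\ref{tail}). Outside a set of measure
$2\cdot2^{-\delta m}$,
$$
P(\Gamma'\mid\Gamma'')>2^{-3\delta m},\qquad
P(y^m\mid\Gamma'')<2^{\delta m-mA_mI(y)},
$$
where $I$ is the information function of Appendix~\ref{app-3}. If also
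$A_mI(y)>H-\delta$, then
\begin{equation}\label{cond}
P(y^m\mid\Gamma_r)<2^{-(H-5\delta)m},
\end{equation}
because $P(y^m\mid\Gamma_r)\le P(y^m\mid\Gamma'')/P(\Gamma'\mid\Gamma'')$.

Almost surely $A_mI\to H$ and $\rho_t(y^m)\to0$. So we can choose
$m_t>\max(N_{t-1},n)$ with the following two properties. First,
$\sum_{m\ge m_t}2^{-\delta m}<\theta/2$. Second, for every $r$, with probability
at least $1-\theta/8$, all prefixes $y^m$ with $m\ge m_t$ are $t$-regular and
satisfy (\ref{cond}).

Let $Z_r$ be the set of $y$ that have this last property, satisfy (2), and have
$F_{\Gamma_r(y)}(y)>\alpha$. By weak mixing, both $T^n$ and $T^n\times T^n$ are
ergodic. The first fact gives
$F_{\Gamma_r(y)}(y)\to\int f_{\pi(u)}(u)\,dP_n>\alpha$ almost surely. Hence
$P(Z_r)\ge3\theta/4$ for large $r$. The second fact gives, for almost every
independent pair $y,x$,
$$
F_{\Gamma_r(y)}(x)\longrightarrow\sum_jP_n(\pi=j)\int f_j\,dP_n\le0 .
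$$
Fix $i$. By Markov's inequality, for large $r$ the values $\gamma$ of $\Gamma_r$
with $P(F_\gamma>\alpha/2)\ge8^{-i}$ have total probability less than
$\theta/8$. Therefore there are $r\ge m_t$ and $\gamma$ such that
\begin{equation}\label{search}
P(Z_r\cap\{\Gamma_r=\gamma\})>\tfrac\theta2P(\Gamma_r=\gamma)>0,\qquad
P(F_\gamma>\alpha/2)<8^{-i}.
\end{equation}

Such a pair can be computed from $i$. The data fixed at this step are finite;
of $Y_{t-1}$ we need only its set of prefixes of length $m_t$. All terms in
(\ref{search}) but the first are computable, and it suffices to approximate the
first from below. The conditions in $Z_r$ with $m\le M$ can be verified
effectively when they hold. Take $M\ge m(3t,\eta)$ with
$2^{-4\delta M}<P(\Gamma_r=\gamma)$. For $m>M$ and $\Gamma_r(y)=\gamma$, the
inequality $\rho_{3t}(y^m)\le\delta$ implies both $t$-regularity and
(\ref{cond}). By Lemma~\ref{eff}, the conditions with $m>M$ therefore remove
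measure at most $\eta$. Letting $\eta\to0$ gives the approximations.

The sets $\{F_\gamma>\alpha/2\}$ found for $i=1,2,\dots$ are uniformly
effectively open. By Proposition~\ref{tests}, one of them misses $R_t$. Fix its
$r$ and $\gamma$, put $N_t=rn$, and define
$$
Y_t=\{y\in Z_r:\ \Gamma_r(y)=\gamma,\ \
KP(y^m)\ge(H-6\delta)m\text{ for all }m\ge m_t\}.
$$
By (\ref{cond}), the complexity condition removes conditional probability at
most
$$
\sum_{m\ge m_t}2^{(H-6\delta)m}\,2^{-(H-5\delta)m}<\theta/2 .
$$
So $P(Y_t)>0$. Hypotheses (1) and (2) hold by definition. Hypothesis (3) holds
because $F_\gamma>\alpha$ on $Y_t$ and $F_\gamma\le\alpha/2$ on $R_t$.

Choose a point in each $Y_t$, and let $\omega$ be a limit point of this sequence.
By (2), each $\omega^{m_{t+1}}$ is a prefix of a member of $Y_t$. By (1),
$\omega^m$ is $t$-good for $m_t\le m\le m_{t+1}$. Hence $\omega$ is generic,
$-\log P(\omega^m)=Hm+o(m)$, and $d_P(\omega^m)=o(m)$. By (3),
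$\limsup D_m(\omega,x)/m\ge\alpha/2$ for every random $x$. $\triangle$

\appendix

\section{Auxiliary notions and assertions}\label{app}

\subsection{Algorithmic randomness}\label{app-1}

We refer to Li and Vit\'anyi~\cite{LiV} for monotone complexity $Km$ and prefix
complexity $KP$. They satisfy $Km(u)-O(1)\le KP(u)\le Km(u)+O(\log l(u))$, so
either may be used in (\ref{rate}). If $w\ge0$ is a lower semicomputable function
on words with a finite sum, then
\begin{equation}\label{code}
Km(u)-O(1)\le KP(u)\le-\log w(u)+O(1).
\end{equation}
We write $P(u)$ for the measure of the cylinder of $u$. For computable $P$, we
have $d_P\ge-O(1)$. The set
$$
R_c=\{x:d_P(x^n)\le c\text{ for all }n\}
$$
is effectively closed uniformly in $c$, and $P(R_c)\ge1-2^{-c}$. The union of
these sets is the set of $P$-random sequences.

Let $T$ be the left shift and $A_mf=\frac1m\sum_{i<m}f\circ T^i$. A function on
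$\{0,1\}^k$ is regarded as a function of the first $k$ symbols. Let $P_k$ be the
distribution of these symbols. Let $e_k(u)$ be the $\ell^1$ distance between
$P_k$ and the empirical distribution of the overlapping $k$-blocks of $u$. Put
$e_k(u)=2$ if $l(u)<k$.

We use two known results about a computable ergodic measure $P$.
\begin{itemize}
\item From a computable function $f$ of finitely many symbols and rationals
$\delta,\eta>0$ one can compute $m$ such that
\begin{equation}\label{birk}
P\Bigl\{\sup_{n\ge m}\Bigl|A_nf-\int f\,dP\Bigr|>\delta\Bigr\}\le\eta
\end{equation}
(\cite{AGT,GHR}; see also~\cite{Vyu14}).
\item Every $P$-random sequence is generic~\cite{Vyu98} and satisfies
(\ref{rate})~\cite{Hoc09,Hoy12}.
\end{itemize}

\begin{proposition}\label{tests}
Let $P$ be computable, and let $W_t$ be uniformly enumerable sets of words with
$\sum_{u\in W_t}P(u)\le8^{-t}$. Then $d_P(u)\ge2t-O(1)$ for $u\in W_t$. So for
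fixed $c$ and large $t$, no member of $R_c$ has a prefix in $W_t$. If $P$ is
ergodic, the averages in (\ref{birk}) converge uniformly on each $R_c$.
\end{proposition}
{\it Proof}. Apply (\ref{code}) to $w(u)=\sum_{t:\,u\in W_t}4^tP(u)$. For the
last assertion, enumerate the set in (\ref{birk}), with $\eta=8^{-t}$, as a
disjoint union of cylinders. $\triangle$

\subsection{Bernoulli measures}\label{app-2}

For distributions $\mu,\nu$ on $\{0,1\}^n$, let $\bar d_n(\mu,\nu)$ be the
minimum of $ED(u,v)/n$ over their couplings. Call $f$ {\it Lipschitz} if it has
rational values and $|f(u)-f(v)|\le D(u,v)/n$. By linear programming duality,
\begin{equation}\label{dual}
\bar d_n(\mu,\nu)=\max_{f\ \text{Lipschitz}}
\Bigl(\int f\,d\mu-\int f\,d\nu\Bigr).
\end{equation}
For stationary measures, $\bar d(P,Q)=\lim_n\bar d_n(P_n,Q_n)$. It equals the
least probability of disagreement at a given place in a stationary coupling.

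By Ornstein's theory (\cite{Orn74,OW74}; see also~\cite{Shi96}), an ergodic
measure $P$ is Bernoulli if and only if it satisfies either of the following
equivalent conditions.
\begin{itemize}
\item[(FD)] For each $\epsilon>0$ there are $k$ and $\delta>0$ such that every
ergodic $Q$ with $\|Q_k-P_k\|_1<\delta$ and $|H(Q)-H|<\delta$ has
$\bar d(P,Q)<\epsilon$.
\item[(VWB)] For each $\epsilon>0$ there is $n$ such that
$E\bar d_n(\nu_n,P_n)<\epsilon$. Here $\nu_n$ is the conditional distribution of
the symbols at places $1,\dots,n$ given the infinite past.
\end{itemize}
For a Bernoulli measure, all powers of $T$ are ergodic.

The next lemma is a combinatorial form of (FD); compare~\cite[Chapter IV]{Shi96}.

\begin{lemma}\label{two}
Let $P$ be Bernoulli and $\epsilon>0$. There are $k$ and $\delta>0$ with the
following property for all large $n$. If $B,B'\subseteq\{0,1\}^n$ consist of
words with $e_k<\delta$ and each has at least $2^{(H-\delta)n}$ elements, then
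$D(u,v)\le2\epsilon n$ for some $u\in B$ and $v\in B'$.
\end{lemma}
{\it Proof}. Since $H(Q)\le H(Q_k)/k$, closeness of long block distributions
supplies the upper bound on entropy in (FD). So there are $k$ and $\delta$ such
that $\bar d(P,Q)<\epsilon$ for every ergodic $Q$ with $\|Q_k-P_k\|_1<2\delta$
and $H(Q)\ge H-\delta$.

Let $\mu$ be uniform on $B$. Concatenate independent $\mu$-distributed words and
shift by a uniformly chosen phase modulo $n$. The resulting measure $Q$ is
ergodic, has entropy $n^{-1}\log|B|$, and satisfies
$\|Q_k-P_k\|_1\le\delta+2k/n$. So $\bar d(P,Q)<\epsilon$ for large $n$.

Take an optimal stationary coupling and adjoin the phase, drawn from its
conditional distribution given the $Q$-sequence. Condition on the event that a
word starts at place $1$. The marginal on the $P$ side becomes a $T^n$-invariant
measure absolutely continuous with respect to $P$, and hence equals $P$. By
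stationarity, the expected proportion of disagreements in $[1,n]$ is still
$\bar d(P,Q)$. Thus $\bar d_n(\mu,P_n)<\epsilon$. The same holds for $B'$, and the
triangle inequality finishes the proof. $\triangle$

\medskip
The following lemma expresses the failure of Thouvenot's extremality
property~\cite{Tho02}.

\begin{lemma}\label{labels}
Let $P$ be ergodic and not Bernoulli. There is a rational $\alpha>0$ such that
for each $\delta>0$ one can find $n$, a map $\pi:\{0,1\}^n\to\{0,\dots,J\}$ with
$J+1\le2^{\delta n}$, and Lipschitz functions $f_0,\dots,f_J$ satisfying
$$
\int f_j\,dP_n\le0\quad(0\le j\le J),\qquad\int f_{\pi(u)}(u)\,dP_n(u)>\alpha .
$$
\end{lemma}
{\it Proof}. As (VWB) fails, there is a rational $\epsilon>0$ with
$E\bar d_n(\nu_n,P_n)\ge3\epsilon$ for all $n$. Let $n>1/\delta$. Let
$\mathcal F$ consist of the Lipschitz functions with their $P_n$-means
subtracted. They are bounded by $1$.

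Choose $f_1,f_2,\dots\in\mathcal F$, for as long as possible, so that each set
$C_j=\{f_j>\epsilon\}\setminus\bigcup_{i<j}C_i$ has measure at least
$2^{1-\delta n}$. This stops after $J\le2^{\delta n-1}$ steps. Put
$C=\bigcup_jC_j$. For every $f\in\mathcal F$, the set
$E_f=\{f>\epsilon\}\setminus C$ has measure less than $2^{1-\delta n}$.

Relative entropy satisfies
$\mathrm{KL}(\nu\|P_n)\ge\nu(E_f)\log(1/P_n(E_f))-1$. Together with
(\ref{dual}), this gives
$$
\bar d_n(\nu,P_n)\le\epsilon+\nu(C)+\frac{\mathrm{KL}(\nu\|P_n)+1}{\delta n-1}
$$
for every distribution $\nu$. Put $\nu=\nu_n$ and average over the past. Since
$E\,\mathrm{KL}(\nu_n\|P_n)=H(P_n)-nH=o(n)$, we get $P_n(C)>\epsilon$ for large
$n$.

Let $\pi=j$ on $C_j$ and $\pi=0$ outside $C$, and put $f_0=0$. Then
$\int f_{\pi(u)}(u)\,dP_n>\alpha$ with $\alpha=\epsilon^2$. To make the values
rational, replace each subtracted mean by a slightly larger rational number.
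$\triangle$

\subsection{Entropy estimates}\label{app-3}

Put $I(x)=-\log P(x_1\mid x_2x_3\dots)$. Then $\int I\,dP=H$, and the chain rule
gives
\begin{equation}\label{tail}
P(x^m\mid x_{m+1}x_{m+2}\dots)=2^{-mA_mI(x)} .
\end{equation}
For each $\eta>0$ there are $k$ and a strictly positive rational transition
probability $q$ such that $g(x)=-\log q(x_1\mid x_2\dots x_k)$ satisfies
$\int g\,dP<H+\eta$. The formula
$$
\lambda(u)=2^{1-k}\prod_{i=1}^{m-k+1}q(u_i\mid u_{i+1}\dots u_{i+k-1})
$$
defines a distribution on the words of length $m\ge k$. By (\ref{code}),
\begin{equation}\label{markov}
KP(u)\le m\bigl(H+\eta+e_k(u)\max g\bigr)+O(\log m).
\end{equation}
In particular, $\limsup KP(y^m)/m\le H$ for every generic $y$.

\begin{lemma}\label{blocks}
Let $y$ be generic for an ergodic measure $P$. With the blocks of
Section~\ref{constr}, for every $k$,
$$
\sum_{i\le r}i\,e_k(y[i])=o(n_r),\qquad
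\sum_{i\le r}\max\{KP(y[i])-Hi,\,0\}=o(n_r).
$$
\end{lemma}
{\it Proof}. Fix $M>k$. The $k$-block distribution of a word of length $i\ge M$
is within $O(M/i)$ of the mean of the $k$-block distributions of its subwords of
length $M$. So the first sum is at most $\sum_{j<n_r}e_k((T^jy)^M)+O(Mr)$. After
division by $n_r$ this tends to $\int e_k(x^M)\,dP$. By ergodicity the integral
tends to zero as $M\to\infty$. The second estimate follows from the first and
from (\ref{markov}), since $\eta$ is arbitrary. $\triangle$

\medskip
Let $U$ be a random variable with finitely many values and $\mathcal G$ a
$\sigma$-field. Let $\nu$ be a $\mathcal G$-measurable distribution on the values
of $U$. The ratio $\nu(U)/P(U\mid\mathcal G)$ has expectation at most $1$, so
\begin{equation}\label{like}
P\{\nu(U)\ge z\,P(U\mid\mathcal G)\}\le1/z\qquad(z>0).
\end{equation}
The last lemma is an effective form of the sandwich argument of Algoet and
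Cover~\cite{AC88}. The function $\rho_t$ is defined in Section~\ref{pf-3}.

\begin{lemma}\label{eff}
Let $P$ be computable and ergodic, with computable entropy. From $t$ and a
rational $\eta>0$ one can compute $m(t,\eta)$ such that, with probability at
least $1-\eta$, we have $\rho_t(x^m)\le1/(2t)$ for all $m\ge m(t,\eta)$.
\end{lemma}
{\it Proof}. The frequencies are handled by (\ref{birk}). For the entropy term
put $\delta=1/(8t)$.

Since $H$ is computable, a search finds $q$ with $\int g\,dP-H$ below any
prescribed positive bound. The function $z=I-g$ satisfies $\int2^z\,dP\le1$.
Put $\phi(z)=2^z-1-z\ln2\ge0$. Then $\int\phi(z)\,dP\le\int g\,dP-H$. By
convexity, $|z|\le\tau+\tau\phi(z)/\phi(-\tau)$ for every $\tau>0$. Hence we can
compute $q$ with $\int|I-g|\,dP\le\delta\eta/4$. By the maximal ergodic theorem,
$\sup_m|A_mI-A_mg|\le\delta$ outside a set of measure $\eta/4$.

Apply (\ref{like}) to $U=x^m$, once with $\nu=P_m$ and the $\sigma$-field in
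(\ref{tail}), and once with $\nu=\lambda$ and the trivial $\sigma$-field. Outside
a set of measure $2\cdot2^{-\delta m}$,
$$
A_mI(x)-\delta\le-\frac{\log P(x^m)}{m}\le A_mg(x)+\frac km+\delta .
$$
These exceptional measures have a computable tail sum. We may assume $\eta\le1$,
so that $|\int g\,dP-H|\le\delta$. It remains to apply (\ref{birk}) to $g$ and to
take $m\ge k/\delta$. $\triangle$

\end{document}
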